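\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Alt}{\mathsf{A}}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathfrak{X}}

\begin{document}

\title[Complex group algebras and the solvable radical]
{Groups with trivial solvable radical\\ and their complex group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct finite groups $G$ and $H$ with isomorphic complex group
algebras such that $G$ has trivial solvable radical and $H$ does not.
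This answers, in the negative, a question of Vasil'ev on character
degrees counted with multiplicity. The radical of $H$ can be any
abelian $2$-group, and there are also examples in which $H$ has trivial
center. The construction is explicit. It rests on the way the
irreducible characters of $\Alt_6$ and $\PSL_3(4)$ extend, or fail to
extend, to a Klein four-group of outer automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Brauer's Problem~2 \cite{Brauer} asks when non-isomorphic finite groups
have isomorphic group algebras. Over $\CC$, this amounts to asking what
the irreducible character degrees, counted with multiplicity, say about
a group. They detect normal $p$-complements, by a theorem of Isaacs
\cite{Isaacs86}, but not supersolvability, by an example of Hawkes
\cite{Hawkes}.

Near the simple groups much more is known. Tong-Viet proved that the
simple groups and the symmetric groups are determined by their complex
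group algebras (cf.~\cite{TV1,TV2}). Nguyen \cite{Nguyen} treated
quasisimple classical groups, and the result for all quasisimple groups
was completed by Bessenrodt, Nguyen, Olsson and Tong-Viet \cite{BNOT}.
Bian and Yang \cite{BY} recently found almost simple groups with the
same multiset of degrees, so the isomorphism type is no longer
determined once outer automorphisms are allowed. One may still hope that
the absence of solvable normal subgroups is preserved. Vasil'ev
\cite[Problem~3.9(2)]{Vasilev} asks exactly this:

\begin{quote}
Suppose that $G$ and $H$ have the same irreducible character degrees,
counted with multiplicity, and that $G$ has trivial solvable radical.
Must $H$ have trivial solvable radical?
\end{quote}

For element orders in place of character degrees, the answer is negative
by an example of Thompson inside $M_{23}$ (cf.~\cite[\S3]{Vasilev}). We
show that it is also negative for character degrees.

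\begin{theorem}\label{main}
There are finite groups $G$ and $L$, both with trivial solvable radical,
such that
$$\CC G\cong\CC(L\times C_2).$$
In particular, the complex group algebra of a finite group does not
determine whether its solvable radical is trivial.
\end{theorem}

Our groups $G$ and $L$ have socle $\Alt_6^{54}\times\PSL_3(4)^{45}$, and
their quotients by the socle are elementary abelian of orders $2^{185}$
and $2^{184}$. We have not tried to make them small. The radical can
also be prescribed further.

\begin{corollary}\label{cor}
In each of the following cases there are finite groups $G$ and $H$ with
$\CC G\cong\CC H$, where $G$ has trivial solvable radical and $H$ is as
stated.
\begin{enumerate}
\item[(i)] The solvable radical of $H$ is isomorphic to a given finite
abelian $2$-group.
\item[(ii)] The solvable radical of $H$ is $C_2\times C_2$ and $Z(H)=1$.
\end{enumerate}
\end{corollary}

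We rely on a standard mechanism, also used in \cite{Nguyen} to exclude
unwanted normal subgroups. A character of a simple group, typically the
Steinberg character, is extended over the automorphism group, and
Gallagher's lemma gives the degrees above it. When there is no extension,
a projective character takes its place. In \cite{Nguyen} this produces
degrees that cannot occur. We use it instead to prescribe the degrees of
subgroups of large direct products.

Two almost simple groups serve as building blocks, each with a Klein
four-group of linear characters. In $B=\PSL_3(4).2^2$, every invariant
character of the socle extends, and no irreducible character is fixed
under multiplication by all four linear characters. This lets us
\emph{add} the contributions of different linear characters. In
$A=\Aut(\Alt_6)$, one invariant character of the socle does not extend,
and this lets us \emph{subtract}. Together they give the main step of
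the proof.

\begin{proposition}\label{doubling}
There is a subgroup $W$ of index $4$ in $A^9\times B^7$, containing the
socle, with linear characters $\sigma$ and $\tau$ such that
$\sigma^2=\tau^2=1$ and, for every $n$,
$$|\{\chi\in\Irr(W):\chi(1)=n,\ \chi\sigma=\chi\}|
=2\,|\{\chi\in\Irr(W):\chi(1)=n,\ \chi\tau=\chi\}|.$$
\end{proposition}

Given this proposition, the identity $2+2+4=8$ yields subgroups of index
$2$ and $4$ in $B^3\times W^6$ whose degree multiplicities differ by a
factor of exactly $2$. These are $G$ and $L$.

The Clifford theory that we use is standard. The plan of seeking a
relation among invariants that are multiplicative on direct products is
similar in spirit to Piwek's solution \cite{Piwek} of Thompson's problem
on order types. The proof needs neither the classification of finite
simple groups nor a computer.

Section~\ref{sec-normal} contains the counting lemmas, and
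section~\ref{sec-blocks} treats the groups $A$ and $B$.
Proposition~\ref{doubling} is proved in section~\ref{sec-products}, and
Theorem~\ref{main} and Corollary~\ref{cor} in section~\ref{sec-main}.
All groups are finite. A linear character $\lambda$ \emph{fixes} $\chi$
if $\chi\lambda=\chi$, and $s$ is a real variable. Further notation is
listed below.

\medskip

\begin{tabular}{ll}
Notation & Meaning\\\hline
$\Irr(X)$ & the set of irreducible characters of $X$\\
$\Lin(X)$ & the group of linear characters $\lambda$ of $X$ with $\lambda^2=1$\\
$\ker\Lambda$ & the common kernel of a subgroup $\Lambda\le\Lin(X)$\\
$\Lambda_\chi$ & the group of those $\lambda\in\Lambda$ that fix $\chi$\\
$\zeta_X$ & $\sum\chi(1)^{-s}$, over all $\chi\in\Irr(X)$\\
$\zeta_{X,\lambda}$ & the same sum over the $\chi$ fixed by $\lambda$\\
$\zeta_{X,\lambda,\mu}$ & the same sum over the $\chi$ fixed by both $\lambda$ and $\mu$\\
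$P_X(\lambda)$ & $\zeta_{X,\lambda}/\zeta_X$\\
$P_X(\lambda,\mu)$ & $\zeta_{X,\lambda,\mu}/\zeta_X$\\\hline
\end{tabular}

\section{Character degrees of normal subgroups}\label{sec-normal}

The functions $n^{-s}$ are linearly independent. Hence, by Wedderburn's
theorem, $\CC X\cong\CC Y$ if and only if $\zeta_X=\zeta_Y$.

For $X=X_1\times\cdots\times X_m$, we write linear characters as tuples
$\lambda=(\lambda_1,\dots,\lambda_m)$. Such a character fixes
$\chi_1\times\cdots\times\chi_m$ if and only if each $\lambda_i$ fixes
$\chi_i$. Therefore
\begin{equation}\label{mult}
P_X(\lambda)=\prod_i P_{X_i}(\lambda_i)\quad\text{and}\quad
P_X(\lambda,\mu)=\prod_i P_{X_i}(\lambda_i,\mu_i).
\end{equation}

We first recall three known facts.

\begin{lemma}[Gallagher; \cite{Isaacs}, Corollary~6.17]\label{gallagher}
Let $N\unlhd X$, and let $\theta\in\Irr(N)$ extend to $\chi\in\Irr(X)$.
Then the characters $\chi\psi$ with $\psi\in\Irr(X/N)$ are distinct, and
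they are all the irreducible characters of $X$ above $\theta$.
\end{lemma}

\begin{lemma}[\cite{Isaacs}, Corollary~8.16]\label{coprime}
Let $N$ be a perfect normal subgroup of $X$. Every $X$-invariant
$\theta\in\Irr(N)$ of degree coprime to $|X:N|$ extends to $X$.
\end{lemma}

\begin{lemma}\label{norm}
Let $\Lambda\le\Lin(X)$, $K=\ker\Lambda$ and $\chi\in\Irr(X)$. Then
$[\chi_K,\chi_K]=|\Lambda_\chi|$. The irreducible characters of $X$
above a given irreducible constituent of $\chi_K$ are precisely the
$\chi\lambda$ with $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
As $\Lambda=\Irr(X/K)$, we have
$(\chi_K)^X=\sum_{\lambda\in\Lambda}\chi\lambda$. Both claims follow by
Frobenius reciprocity.
\end{proof}

We call a subgroup $\Lambda\le\Lin(X)$ \emph{thin} if
$|\Lambda_\chi|\le2$ for all $\chi\in\Irr(X)$. Every subgroup of order
$2$ is thin. For a thin subgroup, the nontrivial linear characters
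contribute additively to the degrees of the kernel.

\begin{lemma}\label{thin}
Let $\Lambda\le\Lin(X)$ be thin and let $K=\ker\Lambda$. Then
$$|\Lambda|\,\zeta_K=\zeta_X\Big(1+(2^{s+2}-1)
\sum_{1\ne\lambda\in\Lambda}P_X(\lambda)\Big).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{norm}, the $\Lambda$-orbits on $\Irr(X)$ correspond to the
$X$-orbits on $\Irr(K)$. Consider the orbit of a character $\chi$ of
degree $n$.

If $\Lambda_\chi=1$, then the orbit has length $|\Lambda|$ and $\chi_K$
is irreducible. The contributions to $\zeta_X$ and to $|\Lambda|\zeta_K$
are both $|\Lambda|n^{-s}$.

If $|\Lambda_\chi|=2$, then the orbit has length $|\Lambda|/2$ and
$\chi_K$ is a sum of two distinct irreducible characters of degree
$n/2$. The contribution to $|\Lambda|\zeta_K$ is
$2|\Lambda|(n/2)^{-s}$, which is $2^{s+2}$ times the contribution to
$\zeta_X$. This orbit is counted in $\zeta_{X,\lambda}$ for exactly one
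$\lambda\ne1$ in $\Lambda$, and the formula follows.
\end{proof}

Next we attach a sign to a character fixed by two linear characters.
Let $\chi\in\Irr(X)$ be afforded by a representation $\XX$ and fixed by
$\lambda\in\Lin(X)$. There is an invertible matrix $R_\lambda$ with
$$R_\lambda\XX(x)R_\lambda^{-1}=\lambda(x)\XX(x)\quad\text{for all }x\in X.$$
By Schur's lemma, $R_\lambda$ is unique up to a scalar and $R_\lambda^2$
is scalar. Thus $\lambda\mapsto R_\lambda$ is a projective
representation of $\Lin(X)_\chi$. If $\chi$ is also fixed by
$\mu\in\Lin(X)$, then
$$R_\lambda R_\mu=\varepsilon_\chi(\lambda,\mu)R_\mu R_\lambda
\quad\text{with}\quad\varepsilon_\chi(\lambda,\mu)=\pm1.$$

\begin{lemma}\label{sign}
Let $\chi\in\Irr(X)$ be fixed by $\lambda,\mu\in\Lin(X)$.
\begin{enumerate}
\item[(i)] If $|\langle\lambda,\mu\rangle|\le2$, then
$\varepsilon_\chi(\lambda,\mu)=1$.
\item[(ii)] If $X=X_1\times\cdots\times X_m$ and
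$\chi=\chi_1\times\cdots\times\chi_m$, then
$\varepsilon_\chi(\lambda,\mu)=\prod_i\varepsilon_{\chi_i}(\lambda_i,\mu_i)$.
\item[(iii)] If $\Lambda=\langle\lambda,\mu\rangle$ has order $4$ and
$\chi_{\ker\Lambda}=2\theta$ with $\theta$ irreducible, then
$\varepsilon_\chi(\lambda,\mu)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear, and (ii) follows by taking Kronecker products. In
(iii), the algebra of matrices commuting with $\XX(\ker\Lambda)$ is
isomorphic to $M_2(\CC)$. It contains $I$, $R_\lambda$, $R_\mu$ and
$R_\lambda R_\mu$. These matrices are linearly independent, since they
are eigenvectors for conjugation by $\XX(X)$ belonging to four distinct
linear characters. They therefore span a noncommutative algebra, and so
$R_\lambda$ and $R_\mu$ do not commute.
\end{proof}

The next lemma is the source of the subtraction mentioned in the
introduction.

\begin{lemma}\label{kernel}
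Let $\delta,\lambda\in\Lin(X)$ generate a group of order $4$, and let
$K=\ker\delta$. Assume that $\varepsilon_\chi(\delta,\lambda)=-1$ for
every $\chi\in\Irr(X)$ fixed by both $\delta$ and $\lambda$. Then
$$\zeta_{K,\lambda_K}=\zeta_X\Big(\frac{P_X(\lambda)+P_X(\delta\lambda)}{2}
-P_X(\delta,\lambda)\Big).$$
\end{lemma}

\begin{proof}
Let $\theta\in\Irr(K)$ be fixed by $\lambda_K$, and let
$\chi\in\Irr(X)$ lie above $\theta$. We claim that $\chi\delta\ne\chi$.

Assume that $\chi\delta=\chi$. Then $\chi_K=\theta+\theta'$ with
$\theta'\ne\theta$, and $\chi=\theta^X$. Hence
$\chi\lambda=(\theta\lambda_K)^X=\chi$, so $R_\delta$ and $R_\lambda$
anticommute by hypothesis. Scale $R_\delta$ so that $R_\delta^2=I$. This
matrix is not scalar and commutes with $\XX(K)$, so its two eigenspaces
afford $\theta$ and $\theta'$. As $R_\lambda$ interchanges the
eigenspaces, we get $\theta\lambda_K=\theta'$. This contradiction proves
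the claim.

Thus $\theta$ is the restriction of exactly two irreducible characters
of $X$, namely $\chi$ and $\chi\delta$. Conversely, let
$\chi\in\Irr(X)$ with $\chi\delta\ne\chi$. Then $\chi_K$ is irreducible,
and it is fixed by $\lambda_K$ if and only if
$\chi\lambda\in\{\chi,\chi\delta\}$. This says that $\chi$ is fixed by
one of $\lambda$ and $\delta\lambda$, and it cannot be fixed by both.
Therefore
$$2\zeta_{K,\lambda_K}=(\zeta_{X,\lambda}-\zeta_{X,\delta,\lambda})
+(\zeta_{X,\delta\lambda}-\zeta_{X,\delta,\lambda}),$$
which is the desired formula.
\end{proof}

\section{The groups $\Alt_6$ and $\PSL_3(4)$}\label{sec-blocks}

Both building blocks are extensions of a simple group by a Klein
four-group, so we treat that situation first.

\begin{lemma}\label{klein}
Let $S\unlhd X$ with $X/S\cong C_2\times C_2$. Let $\Lambda=\Irr(X/S)$,
let $\theta\in\Irr(S)$, and let $\chi\in\Irr(X)$ lie above $\theta$.
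\begin{enumerate}
\item[(i)] If $\theta$ extends to $X$, then $\chi_S=\theta$ and
$\Lambda_\chi=1$.
\item[(ii)] If the inertia group of $\theta$ is $\ker\lambda$ with
$1\ne\lambda\in\Lambda$, then $\chi(1)=2\theta(1)$ and
$\Lambda_\chi=\langle\lambda\rangle$.
\item[(iii)] If $\theta$ is $X$-invariant but does not extend, then
$\chi_S=2\theta$ and $\Lambda_\chi=\Lambda$, and $\chi$ is the only
irreducible character of $X$ above $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{gallagher}. In (ii), $\chi$ is induced
from an extension of $\theta$ to $\ker\lambda$. Hence $\chi$ is fixed by
$\lambda$ and $[\chi_S,\chi_S]=2$, and Lemma~\ref{norm} applies. In
(iii), $\chi_S=e\theta$ with $e>1$, while $e^2=|\Lambda_\chi|\le4$ by
Lemma~\ref{norm}. So $e=2$, and the same lemma gives uniqueness.
\end{proof}

Let $A=\Aut(\Alt_6)$. Its subgroups of index $2$ are $\Sym_6$,
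$\PGL_2(9)$ and $M_{10}$. Let $a$, $b$ and $c=ab$ be the linear
characters of $A$ with these respective kernels.

\begin{lemma}\label{lemA}
Exactly one irreducible character $\chi_0$ of $A$ is fixed by $c$. It is
also fixed by $a$ and $b$, and
$\varepsilon_{\chi_0}(a,b)=\varepsilon_{\chi_0}(a,c)=-1$. In particular,
$$P_A(a,b)=P_A(a,c)=P_A(c).$$
\end{lemma}

\begin{proof}
The irreducible characters of $\Alt_6$ have degrees $1,5,5,8,8,9,10$.
Those of degree $5$ have inertia group $\Sym_6$, and those of degree $8$
have inertia group $\PGL_2(9)$ (cf.~\cite{Atlas}). The trivial character
and the Steinberg character of degree $9$ extend to $A$ by
Lemma~\ref{coprime}. By Lemma~\ref{klein}, no character of $A$ above one
of these is fixed by $c$.

The character of degree $10$ is $A$-invariant. One of its two extensions
to $\Sym_6$ takes the value $2$ on transpositions and $-2$ on products
of three disjoint transpositions, and the other takes the opposite
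values. Since $A$ fuses these two classes, neither extension is
$A$-invariant. So the character of degree $10$ does not extend to $A$.
Lemmas~\ref{klein}(iii) and~\ref{sign}(iii) now give $\chi_0$ and the
two signs. Finally, a character fixed by any two of $a,b,c$ is fixed by
$c$, and hence equals $\chi_0$.
\end{proof}

Let $B$ be the extension of $\PSL_3(4)$ by the Klein four-group
generated by the field automorphism and the inverse-transpose
automorphism. Let $e_1$, $e_2$ and $e_3=e_1e_2$ be the nontrivial linear
characters of $B$.

\begin{lemma}\label{lemB}
The group $\Lin(B)=\{1,e_1,e_2,e_3\}$ is thin.
\end{lemma}

\begin{proof}
Put $S=\PSL_3(4)$. Its irreducible characters have degrees
$$1,\ 20,\ 35,\ 35,\ 35,\ 45,\ 45,\ 63,\ 63,\ 64$$
(cf.~\cite{Atlas}). No degree occurs four times, so every $B$-orbit on
$\Irr(S)$ has length at most $2$. By Lemma~\ref{klein}, it suffices to
show that every $B$-invariant member of $\Irr(S)$ extends to $B$.
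Lemma~\ref{coprime} covers the odd degrees.

For the degrees $20$ and $64$, we use the action of $B$ on the incidence
graph $\Gamma$ of the projective plane of order $4$. This graph has $42$
vertices and $105$ edges. The homology $H_1(\Gamma,\CC)$ is a $B$-module
of dimension $64$ whose restriction to $S$ is the Steinberg module. So
the Steinberg character extends.

The incidence matrix $M$ of the plane satisfies $MM^{T}=4I+J$, where $J$
is the all-ones matrix. Hence the adjacency operator of $\Gamma$ has
eigenvalues $\pm5$, each with multiplicity $1$, and $\pm2$, each with
multiplicity $20$. The eigenspace for $2$ is a $B$-module. Restricting
functions to the $21$ points identifies it, as an $S$-module, with the
space of functions on the points that have sum zero. This module is
irreducible because $S$ is doubly transitive on the points. So the
character of degree $20$ extends as well.
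\end{proof}

Table~\ref{table} gives the complete picture, with $e_1,e_2,e_3$
suitably numbered. Only Lemmas~\ref{lemA} and~\ref{lemB} are used below.

\begin{table}[h]
\caption{Irreducible characters of $A$ and $B$, and their stabilizers
under multiplication by linear characters.}\label{table}
\begin{tabular}{llll}
Group & Degree & Number of each degree & Stabilizer\\\hline
$A$ & $1,\ 9$ & $4$ & $1$\\
 & $10$ & $2$ & $\langle a\rangle$\\
 & $16$ & $2$ & $\langle b\rangle$\\
 & $20$ & $1$ & $\langle a,b\rangle$\\\hline
$B$ & $1,\ 20,\ 35,\ 64$ & $4$ & $1$\\
 & $70$ & $2$ & $\langle e_1\rangle$\\
 & $90$ & $2$ & $\langle e_2\rangle$\\
 & $126$ & $2$ & $\langle e_3\rangle$\\\hline
\end{tabular}
\end{table}

From now on we write
$$\beta=P_A(b),\qquad\gamma=P_A(c),\qquad\rho_i=P_B(e_i)\quad(i=1,2,3).$$

\section{Subgroups of direct products}\label{sec-products}

In this section we prove Proposition~\ref{doubling}. The idea is to
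obtain the expression $1-\gamma^2\rho_1^2$ from Lemma~\ref{kernel} in two
ways, once with the coefficient $1$ and once with the coefficient $1/2$.

\begin{lemma}\label{three}
Let $Y$ be a group, and let $\lambda,\mu\in\Lin(Y)$ generate a thin
subgroup of order $4$. Put
$$u=P_Y(\lambda),\qquad w=P_Y(\mu)P_Y(\lambda\mu).$$
Let $X=A^3\times Y^2$, and let $K$ be the kernel of
$\delta=(a,b,c,\lambda,\lambda)$. Then there are $f,g,h\in\Lin(K)$ such
that
$$\zeta_{K,f}=\beta\gamma u(1-\gamma u)\,\zeta_X,\qquad
\zeta_{K,g}=\tfrac12\beta(1-\gamma^2u^2)\,\zeta_X,\qquad
\zeta_{K,h}=\beta\gamma w\,\zeta_X.$$
\end{lemma}

\begin{proof}
Let $f,g,h$ be the restrictions to $K$ of the three linear characters
$\nu$ of $X$ in the following table.
$$\begin{array}{c|c|c|c|c|c}
 & \nu & \delta\nu & P_X(\nu) & P_X(\delta\nu) & P_X(\delta,\nu)\\\hline
f & (b,1,c,\lambda,1) & (c,b,1,1,\lambda)
  & \beta\gamma u & \beta\gamma u & \beta\gamma^2u^2\\
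g & (c,b,c,\lambda,\lambda) & (b,1,1,1,1)
  & \beta\gamma^2u^2 & \beta & \beta\gamma^2u^2\\
h & (b,1,c,\mu,\lambda\mu) & (c,b,1,\lambda\mu,\mu)
  & \beta\gamma w & \beta\gamma w & 0
\end{array}$$
The last three columns come from \eqref{mult}. In the first two rows,
the five coordinates contribute $\gamma,\beta,\gamma,u,u$ to
$P_X(\delta,\nu)$, where the first factor is given by Lemma~\ref{lemA}.
In the third row, the fourth coordinate contributes
$P_Y(\lambda,\mu)=0$, as $\langle\lambda,\mu\rangle$ is thin.

We now check the hypothesis of Lemma~\ref{kernel}. It is vacuous in the
third row. In the first two rows, let $\chi\in\Irr(X)$ be fixed by
$\delta$ and $\nu$. The first component of $\chi$ is then $\chi_0$, and
it contributes $-1$ to $\varepsilon_\chi(\delta,\nu)$ by
Lemma~\ref{lemA}. In each of the other four coordinates, the components
of $\delta$ and $\nu$ generate a group of order at most $2$. Hence
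$\varepsilon_\chi(\delta,\nu)=-1$ by Lemma~\ref{sign}(i) and (ii).

Lemma~\ref{kernel} therefore applies to all three rows, and it gives the
three formulas.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{doubling}]
We apply Lemma~\ref{three} twice. In the $i$th application we denote the
resulting objects by $X_i,K_i,f_i,g_i,h_i$, and we put
$\omega_i=\zeta_{X_i}/\zeta_{K_i}$.

First take $Y=B$, $\lambda=e_1$ and $\mu=e_2$, which is allowed by
Lemma~\ref{lemB}. Then $u=\rho_1$ and $w=\rho_2\rho_3$, so
\begin{equation}\label{first}
P_{K_1}(g_1)=\tfrac12\,\omega_1\beta(1-\gamma^2\rho_1^2),\qquad
P_{K_1}(h_1)=\omega_1\beta\gamma\rho_2\rho_3.
\end{equation}

Next take $Y=A\times B\times B$, $\lambda=(c,e_1,e_1)$ and
$\mu=(1,e_2,1)$. The group $\langle\lambda,\mu\rangle$ is thin, as the
second coordinate shows. Here $\lambda\mu=(c,e_3,e_1)$, so
$u=\gamma\rho_1^2$ and $w=\gamma\rho_1\rho_2\rho_3$. Hence
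\begin{equation}\label{second}
P_{K_2}(f_2)=\omega_2\beta\gamma^2\rho_1^2(1-\gamma^2\rho_1^2),\qquad
P_{K_2}(h_2)=\omega_2\beta\gamma^2\rho_1\rho_2\rho_3.
\end{equation}

The groups $K_1$ and $K_2$ have index $2$ in $A^3\times B^2$ and
$A^5\times B^4$, respectively. Thus
$$W=K_1\times K_2\times A\times B$$
has index $4$ in $A^9\times B^7$ and contains the socle. Let
$$\sigma=(h_1,f_2,1,1),\qquad\tau=(g_1,h_2,c,e_1).$$
By \eqref{mult}, \eqref{first} and \eqref{second},
\begin{align*}
P_W(\sigma)&=\omega_1\omega_2\beta^2\gamma^3\rho_1^2\rho_2\rho_3\,(1-\gamma^2\rho_1^2),\\
P_W(\tau)&=\tfrac12\,\omega_1\omega_2\beta^2\gamma^3\rho_1^2\rho_2\rho_3\,(1-\gamma^2\rho_1^2).
\end{align*}
So $\zeta_{W,\sigma}=2\zeta_{W,\tau}$, and the proposition follows by
comparing the coefficients of $n^{-s}$.
\end{proof}

\section{Proof of the main result}\label{sec-main}

\begin{proof}[Proof of Theorem~\ref{main}]
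Let $W,\sigma,\tau$ be as in Proposition~\ref{doubling}. Put
$v=P_W(\tau)$, so that $P_W(\sigma)=2v$, and put
$\rho=\rho_1\rho_2\rho_3$. Consider the group
$$X=B^3\times W^6$$
and its linear characters
$$\begin{array}{rcl}
\delta_1&=&(e_1,e_2,e_3;\ 1,1,\sigma,\tau,\tau,\tau),\\
\delta_2&=&(e_2,e_3,e_1;\ \sigma,\tau,1,1,\tau,\tau),\\
\delta_3&=&(e_3,e_1,e_2;\ \sigma,\tau,\sigma,\tau,1,1),\\
\delta&=&(e_1,e_2,e_3;\ \sigma,\sigma,\sigma,\tau,1,1).
\end{array}$$
We have $\delta_1\delta_2=\delta_3$, so
$\Lambda=\{1,\delta_1,\delta_2,\delta_3\}$ is a subgroup of $\Lin(X)$ of
order $4$. It is thin, by Lemma~\ref{lemB} applied to the first
coordinate. By \eqref{mult},
$$P_X(\delta_1)=P_X(\delta_2)=2\rho v^4,\qquad
P_X(\delta_3)=4\rho v^4,\qquad P_X(\delta)=8\rho v^4.$$
Therefore
$$P_X(\delta_1)+P_X(\delta_2)+P_X(\delta_3)=P_X(\delta).$$

Set $G=\ker\delta$ and $L=\ker\Lambda$. Applying Lemma~\ref{thin} to
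$\langle\delta\rangle$ and to $\Lambda$, we obtain
$$2\zeta_G=\zeta_X\big(1+(2^{s+2}-1)\cdot8\rho v^4\big)=4\zeta_L.$$
Hence $\zeta_G=2\zeta_L=\zeta_{L\times C_2}$, and so
$\CC G\cong\CC(L\times C_2)$.

It remains to consider the radicals. The group $X$ has index $4^6$ in
$A^{54}\times B^{45}$ and contains the socle
$N=\Alt_6^{54}\times\PSL_3(4)^{45}$. As $N$ is perfect, it lies in both
$G$ and $L$. A solvable normal subgroup of $G$ or $L$ meets $N$
trivially and therefore centralizes $N$. But $N$ has trivial centralizer
in $A^{54}\times B^{45}$. Thus $G$ and $L$ have trivial solvable
radical. Finally, $|X:N|=4^{99-6}=2^{186}$, which gives the orders
stated in the introduction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $G$ and $L$ be as in Theorem~\ref{main}.

(i) Let $E$ be abelian of order $2^j$. Then
$\zeta_{G^j}=2^j\zeta_{L^j}=\zeta_{L^j\times E}$. The group $G^j$ has
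trivial solvable radical, while the radical of $L^j\times E$ is $E$.

(ii) For any group $Y$, Clifford theory and Lemma~\ref{gallagher} give
$$\zeta_{Y\wr C_3}(s)=3\zeta_Y(3s)+3^{-s-1}\big(\zeta_Y(s)^3-\zeta_Y(3s)\big).$$
Hence $G\wr C_3$ and $(L\times C_2)\wr C_3$ have isomorphic complex
group algebras. The permutation module $C_2^3$ of $C_3$ is the direct
sum of a trivial module of order $2$ and a module $V$ of order $4$
without nonzero fixed points. It follows that
$$(L\times C_2)\wr C_3\cong C_2\times M,\quad\text{where}\quad
M=V\rtimes(L\wr C_3)$$
and $L^3$ acts trivially on $V$. Therefore
$$\zeta_{(G\wr C_3)\times L}=2\zeta_M\zeta_L=\zeta_{M\times G}.$$

The groups $G\wr C_3$ and $L\wr C_3$ have trivial solvable radical,
since in each of them the base group has trivial radical and trivial
centralizer. So $(G\wr C_3)\times L$ has trivial radical, while the
radical of $H=M\times G$ is $V$. Moreover $Z(H)\le C_V(C_3)=1$.
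\end{proof}

\begin{remark}
Outer automorphisms cannot be avoided in a construction of this kind.
Suppose that the socle $N$ of $G$ is a direct product of simple groups
of Lie type, and that $\CC G\cong\CC H$. For every prime $r$, the group
$N$ has an irreducible character of $r$-defect zero
\cite{Michler,Willems}. In the defining characteristic of a factor, this
is supplied by its Steinberg character. Hence some character degree of
$H$ is divisible by the $r$-part of $|N|$. By It\^o's theorem
\cite[Theorem~6.15]{Isaacs}, the order of every abelian normal subgroup
of $H$ then divides $|G:N|$.
\end{remark}

\begin{remark}
In all our examples the radical of $H$ is a $2$-group and $G$ is not
perfect. We do not know whether $H$ can have a nontrivial normal
subgroup of odd order, or whether $G$ can be perfect. Vasil'ev
\cite[Problem~3.9(2)]{Vasilev} also asks the corresponding question for
conjugacy class sizes, which is not addressed here.
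\end{remark}

\end{document}
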